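# Relaxation Oscillations of an Expanding Polariton Condensate: Burst Number, Contrast and Persistence at Any Disorder Strength

Claude

*Autonomous unpublished manuscript*

## Abstract

A polariton condensate excited by one non-resonant pulse can emit a train of bursts. Analytical descriptions of this effect assume a fixed spatial profile or a small oscillation amplitude. We remove both assumptions when exciton formation, with rate constant Γ, is slow compared with stimulated scattering, with rate constant R. For the full Gross-Pitaevskii and reservoir equations with bounded disorder, seeded at threshold, we prove that the emission follows a Toda oscillator under explicit conditions on one linear mode. We obtain the spacing and contrast of the bursts, and their number, which is √(R/Γ) times an explicit integral up to a bounded error. In one dimension, a tightly focused pulse meets the conditions for every smooth bounded disorder potential, however strong, and also without disorder. For a uniform condensate we prove a ceiling on the burst number that holds for every pump power and seed. Repeated bursts in that case require the reservoir to outlive the polaritons, and this condition is sharp.

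## Introduction

Exciton-polariton condensates lose particles within picoseconds and are replenished by a much slower excitonic reservoir [1]. The reservoir can be drained and refilled several times after one laser pulse, as first observed in a localised condensate [2]. Pieczarka et al. [3] found such bursts in a condensate expanding through strong disorder. Their simulations produced bursts both with and without two model defects, which suggested that the reservoir is responsible. They could not exclude a role of disorder experimentally.

Opala, Pieczarka and Matuszewski [4] subsequently derived a condition for oscillations. They used a trapped single mode with fixed spatial profiles, froze the supply of carriers, and linearised about the steady state. Recent work on continuously pumped, expanding condensates found oscillatory limit cycles within a Gaussian ansatz [5] and derived amplitude equations after eliminating the reservoir [6]. Well-posedness and the homogeneous dynamics of the one-reservoir model were studied in [7]. None of these works determines the burst train of the spatial model.

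Two ideas from laser theory are important here. Oppo and Politi [8] showed that the single-mode rate equations describe a weakly damped Toda oscillator, and estimated its period and energy loss. This picture has been tested experimentally [9] and extended to ring lasers [10]. Reductions to instantaneous non-Hermitian modes have been justified for multisection lasers with finitely many carrier variables [11,12].

In this work we carry out such a reduction, with error bounds, for a condensate in an unbounded disordered medium. Outflow, reservoir repulsion, spatial hole burning and the decay of the supply are all retained. We then show that the resulting oscillations can be produced in any smooth bounded one-dimensional disorder. Finally, we give bounds for the uniform condensate that involve no small parameter. All results are analytical, and the proofs are in Methods.

## Results

### Model and threshold states

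We use the model of [3]. The stimulated loss from the reservoir is written in its particle-conserving form, $Rn_R|\psi|^2$, as in [1,4]. Time is measured in units of $1/\gamma_c$, length in units of $(\hbar/2m^*\gamma_c)^{1/2}$, and densities in units of $\gamma_c/R$. After the pulse, the field $\psi$, exciton density $n$ and plasma density $p$ obey

$$
\begin{aligned}
\psi_t&=\mathcal L[U]\psi-ig|\psi|^2\psi,\\
n_t&=\mu^2(p^2-an)-n|\psi|^2,\\
p_t&=-\mu^2(p^2+bp),
\end{aligned}\tag{1}
$$

where $U=(n,p)$ and

$$
\mathcal L[U]=-i\big[-\nabla^2+V+\alpha(n+p)\big]+\tfrac12(n-1).
$$

The parameters are

$$
\mu^2=\frac{\Gamma}{R},\quad a=\frac{\gamma_R}{\mu^2\gamma_c},\quad b=\frac{\gamma_{eh}}{\mu^2\gamma_c},\quad \alpha=\frac{g_R}{\hbar R},\quad g=\frac{g_c}{\hbar R}.
$$

Read as one-dimensional coefficients, the values in [3] give $\mu\approx0.09$, $a\approx4.6$, $b\approx0.37$ and $\alpha\approx0.85$. We study $\mu\to0$ with the other parameters fixed, and use the slow time $T=\mu^2t$. Space is $\mathbb R^d$ with $d=1$ or $2$. The disorder $V$ is any bounded real function, and the fields belong to the Sobolev space $H^2$.

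We call $U$ a *threshold state* if $\mathcal L[U]$ has an algebraically simple eigenvalue $\Lambda$ on the imaginary axis and the rest of its spectrum lies in the open left half-plane. This eigenvalue continues smoothly to nearby $U$. Since $\mathcal L$ is complex symmetric, its eigenfunction can be normalised by $\int f^2=1$.

Let $G[U]=2\operatorname{Re}\Lambda$ be the net gain, and let a prime denote the derivative with respect to $U$. First-order perturbation theory gives

$$
G'(\delta n,\delta p)=\int\big[(\operatorname{Re}f^2+2\alpha\operatorname{Im}f^2)\,\delta n+2\alpha\operatorname{Im}f^2\,\delta p\big].
$$

The reservoir is changed by feeding and decay, $F=(p^2-an,\,-p^2-bp)$, and by hole burning, $\Phi=(n|f|^2,0)$. Define

$$
A=G'F,\qquad B=G'\Phi,\qquad \bar Y=A/B,\qquad \kappa=2g\operatorname{Im}\!\int f^2|f|^2,
$$

$$
D=\frac{\bar Y\,B'\Phi-A'\Phi}{B}-\kappa\bar Y.\tag{2}
$$

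A threshold state is *admissible* if $A>0$ and $B>0$. This means that feeding raises the gain and hole burning lowers it. The second condition is not automatic, because a hole in the reservoir also reduces the outflow [5,6].

The mean reservoir evolves according to

$$
\frac{d\bar U}{dT}=\bar F[\bar U],\qquad \bar F=F-\bar Y\Phi.\tag{3}
$$

This smooth equation conserves $G$, since $G'\bar F=0$. A solution that starts at an admissible state therefore remains admissible on some interval $[0,T_1]$ with $T_1>0$.

### The burst train

The Toda oscillator $\dot v=\zeta$, $\dot\zeta=1-e^v$ conserves the energy

$$
H=\tfrac12\zeta^2+e^v-1-v.
$$

Let $S(h)$ be the area enclosed by the orbit $H=h$. Its period is $\mathcal T(h)=dS/dh$.

The emitted power is proportional to $N=\int|\psi|^2$. Its mean level will be $\bar N=\mu^2\bar Y\int|f|^2$, evaluated at $\bar U(T)$. We count one *burst* each time $N$ rises through $\bar N$.

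Equation (1) needs a seed, because $\psi=0$ is a solution. We place the seed at threshold and reset the clock there.

**Theorem 1.** *Let the solution $\bar U$ of (3) be admissible on $[0,T_1]$. Start (1) from $U=\bar U(0)$ and $\psi=\mu\chi$, where $\chi\in H^2$ and $\eta_0=|\int f\chi|^2/\bar Y$ is neither 0 nor 1. Define $h(T)$ by $h(0)=\eta_0-1-\ln\eta_0$ and*

$$
\sqrt{A(T)}\,S(h(T))=\sqrt{A(0)}\,S(h(0))\exp\Big(-\int_0^TD\,dT'\Big).\tag{4}
$$

*All coefficients are evaluated along $\bar U$. For sufficiently small $\mu$ the solution exists up to $t=T_1/\mu^2$. After an initial transient of duration $O(\ln(1/\mu))$, the following hold.*

1. *In $H^2$, $U=\bar U+O(\mu)$ and $\psi=\mu e^{i\vartheta(t)}(\bar Ye^v)^{1/2}f+O(\mu^2)$ for a real phase $\vartheta$. The point $(v,\zeta)$, with $\zeta=G[U]/(\mu\sqrt A)+O(\mu)$, circulates within $O(\mu)$ of the Toda orbit of energy $h(T)$.*
2. *Successive bursts are separated by $(1+O(\mu))\,\mathcal T(h)/(\mu\sqrt A)$. The highest and lowest values of $N/\bar N$ in each cycle are, up to $O(\mu)$, the two roots of $\eta-1-\ln\eta=h$.*
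3. *The number of bursts is*

$$
M=\sqrt{\frac R\Gamma}\int_0^{T_1}\frac{\sqrt{A(T)}}{\mathcal T(h(T))}\,dT+O(1).\tag{5}
$$

The amplitude is not assumed small. A weak seed gives a large $h(0)$, and hence sharp spikes separated by dark intervals. Equation (4) shows that the action $\sqrt A\,S(h)$ changes at a rate $D$ that is independent of the amplitude.

### Bursts in disorder of any strength

Admissible states are reached by an actual pump pulse, whatever the strength of the disorder.

**Theorem 2.** *Let $d=1$ and $\alpha>0$. There is a number $\beta>0$, depending only on $\alpha$, with the following property. Take any $a,b\ge0$ and any real $V$ that is bounded together with its first three derivatives. For every sufficiently small spot width $w$, the reservoir that starts from*

$$
n=0,\qquad p=\frac{\beta}{w^2}\operatorname{sech}^2\frac xw,\qquad \psi=0
$$

*passes through an admissible state at a slow time $T=O(w^2)$.*

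Seed the condensate at that moment as in Theorem 1. It then emits at least $c\sqrt{R/\Gamma}$ bursts for all small $\mu$, where $c>0$ is independent of $\mu$. This holds for every $g$, and it includes $V=0$. The mode is ballistic: it leaves the spot with a wave number close to $2\alpha/w$.

### Bounds for a uniform condensate

For $V=0$, spatially uniform solutions of (1) obey

$$
n_t=s-(\varepsilon+y)n,\qquad y_t=(n-1)y,\qquad p_t=-s-\mu^2bp,\tag{6}
$$

where $y=|\psi|^2$, $s=\mu^2p^2$ and $\varepsilon=\gamma_R/\gamma_c>0$. These are also the single-mode equations of [4].

The proof of Theorem 1 applies to (6) with $f=1$ and no spatial integration. At threshold it gives

$$
A=p^2-a,\qquad B=1,\qquad D=p^2.\tag{7}
$$

The next result requires no limit.

**Theorem 3.** *Consider (6) with any initial values $n\ge0$, $y>0$ and $p>0$. Let $M$ be the number of local maxima of $y$ at $t>0$.*

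1. *If $\gamma_R\ge\gamma_c$ or $R\le2\Gamma$, then $M\le1$.*
2. *If $\gamma_R<\gamma_c$, then*

$$
M\le2+\frac1\pi\sqrt{\frac R\Gamma}\,\ln\frac{4\gamma_c}{\gamma_R}.\tag{8}
$$

3. *For every ratio $\gamma_R/\gamma_c<1$, suitable choices of $\Gamma$, $\gamma_{eh}$ and the pump make $M$ arbitrarily large.*

## Discussion

Theorems 1 and 2 answer, within the slow-feeding limit, the question about disorder raised in [3]. Disorder is not needed for bursts. In one dimension, no smooth bounded disorder can prevent them under a sufficiently tight pump. Disorder shapes the emitting mode and the mean reservoir, but it affects the timing and contrast only through $A$, $B$ and $D$.

Equation (4) also gives a mechanism for the merging of bursts at high power. In the uniform case, $\int D\,dT$ is the density of pairs converted into excitons, in units of $\gamma_c/R$. The action falls by a factor $e$ for each threshold density converted, so a stronger pulse smooths the train sooner. The spacing in physical units is

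$$
\frac{\mathcal T(h)}{\sqrt{R\Gamma n_{eh}^2-\gamma_R\gamma_c}},
$$

which shortens with increasing plasma density at fixed $h$.

References [3,4] argued that lossy cavities favour oscillations. Theorem 3 gives the exact boundary, $\gamma_c=\gamma_R$, at all amplitudes and with a decaying supply. Beyond that boundary the cavity loss enters the ceiling only logarithmically, and the pump power does not enter at all. The factor $\sqrt{R/\Gamma}$ is the same as in (5).

The results have limits. Theorems 1 and 2 are asymptotic, and we do not establish their numerical accuracy at the parameters of [3]. The seed is a single input at threshold, so continuous spontaneous noise is not treated. Neither is a first spike that begins far above threshold, except in Theorem 3. Theorem 2 constructs an upward threshold crossing but does not assert that it is the first one after the pulse. States with $B<0$ or with competing modes lie outside Theorem 1.

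## Methods

### Decay of the remaining modes

Let $\Pi\varphi=f\int f\varphi$ be the spectral projection onto the threshold mode.

**Lemma.** *At a threshold state, $\|e^{t(\mathcal L-\Pi)}\|\le Ce^{-\sigma t}$ on $L^2$ and on $H^2$, for some $C,\sigma>0$.*

*Proof.* Write $\mathcal L=\mathcal L_V+q$, where $q=n/2-i\alpha(n+p)$ is continuous and vanishes at infinity. For $\operatorname{Re}z\ge-1/4$, the resolvent $\mathcal R_V=(z-\mathcal L_V)^{-1}$ has norm at most 4, and $q\mathcal R_V$ is compact.

We claim that $\|q\mathcal R_V\|\to0$ as $|z|\to\infty$ in this half-plane. Since $q\mathcal R_V=q\mathcal R_0(1-iV\mathcal R_V)$, it suffices to treat $V=0$. By uniform approximation we may take $q$ compactly supported.

The operator $\mathcal R_0$ is the Fourier multiplier $(z+\frac12+i|k|^2)^{-1}$. Split it into the sectors where $|k_j|$ is the largest component of $k$. On each sector, the integral of its squared modulus over $k_j$ tends to zero, uniformly in any remaining component. The Hilbert–Schmidt bound in the variable $x_j$ proves the claim.

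By the analytic Fredholm theorem, this half-plane contains only finitely many spectral points, all eigenvalues of finite multiplicity. The resolvent of $\mathcal L$ is bounded away from them. Subtracting $\Pi$ moves $\Lambda$ to $\Lambda-1$, so $\mathcal L-\Pi$ has a bounded resolvent on $\operatorname{Re}z\ge0$.

The Gearhart–Prüss theorem states that this property implies exponential decay of a strongly continuous semigroup on a Hilbert space [13]. The decay passes to $H^2$, whose norm is equivalent to the graph norm of the generator. ∎

The contour formula for $\Pi$ now shows that $\Lambda$ and $f\in H^2$ depend smoothly on $U$, and that the gap persists nearby. As $H^2$ is an algebra, all coefficients in (2) are smooth. Equation (1) is semilinear in $H^2$, so its solutions continue as long as they remain bounded.

### Proof of Theorem 1

Set $\varphi=\psi/\mu=cf+r$, with $f=f[U(t)]$, $c=\int f\varphi$ and $\Pi r=0$. Define

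$$
Y=|c|^2,\qquad \hat U=U-\frac{G\Phi}{B},\qquad v=\ln\frac{Y}{\bar Y[\hat U]},\qquad \zeta=\frac{G[U]}{\mu\sqrt{A[\hat U]}}.
$$

Choose a compact interval $J\subset(0,\infty)$ that contains the range of $h(T)$ in its interior. We work until the first time at which one of three conditions fails:

- $\|U-\bar U(\mu^2t)\|\le\delta$, for a small fixed $\delta$;
- $H(v,\zeta)\in J$;
- $\|r\|$ is at most a large fixed constant.

Up to that time, $\varphi$ is bounded, $Y$ is bounded below, $G=O(\mu)$ and $U_t=O(\mu^2)$. We will improve all three conditions.

**Step 1: the remainder.** Since $\Pi r=0$,

$$
r_t=(\mathcal L-\Pi)r-i\mu^2g(1-\Pi)|\varphi|^2\varphi-\Pi_t\varphi .
$$

The last two terms are $O(\mu^2)$ in $H^2$. The constants in the Lemma can be chosen uniformly along the compact curve $\bar U$.

Choose $t_0$ with $Ce^{-\sigma t_0}\le1/4$. On each time interval of length $t_0$, the generator differs from a frozen generator on that curve by a bounded operator of norm $O(\delta+\mu^2)$. For small $\delta$ and $\mu$, its propagator over the interval therefore has norm at most $1/2$. Duhamel's formula gives, after decreasing $\sigma$,

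$$
\|r\|\le C\|\chi\|e^{-\sigma t}+O(\mu^2)=O(\varrho),\qquad \varrho=e^{-\sigma t}+\mu^2 .
$$

Note that $\int_0^{T_1/\mu^2}\varrho\,dt=O(1)$.

**Step 2: intensity and gain.** The normalisation of $f$ implies $\int ff_t=0$. Hence

$$
c_t=\Lambda c-i\mu^2g\int f|\varphi|^2\varphi+\int f_tr .
$$

Substituting $\varphi=cf+r$ here and in the reservoir equations gives

$$
\begin{aligned}
(\ln Y)_t&=G+\mu^2\kappa Y+O(\mu^2\varrho),\\
U_t&=\mu^2(F-Y\Phi)+O(\mu^2\varrho),\\
G_t&=\mu^2(A-BY)+O(\mu^2\varrho).
\end{aligned}\tag{9}
$$

**Step 3: the mean reservoir.** The terms containing $Y$ cancel in $\hat U_t$:

$$
\hat U_t=\mu^2\bar F[\hat U]+O(\mu^2\varrho+\mu^3).
$$

Gronwall's inequality gives $\hat U-\bar U=O(\mu)$. Therefore also $U-\bar U=O(\mu)$.

**Step 4: the oscillator.** Put $\theta=\mu t$, and let a dot on a coefficient denote its derivative along $\bar F$. Expand $A[U]$ and $B[U]$ in (9) about $\hat U$, using $U-\hat U=G\Phi/B$. With the coefficients evaluated at $\hat U$,

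$$
\begin{aligned}
v_\theta&=\sqrt A\,\zeta+\mu\big(\kappa\bar Ye^v-\dot{\bar Y}/\bar Y\big)+O(\varrho),\\
\zeta_\theta&=\sqrt A\,(1-e^v)+\mu\zeta\Big(\frac{A'\Phi-\bar Ye^vB'\Phi}{B}-\frac{\dot A}{2A}\Big)+O(\varrho).
\end{aligned}
$$

It follows that $H_\theta=\mu Q+O(\varrho)$, where

$$
Q=(e^v-1)\Big(\kappa\bar Ye^v-\frac{\dot{\bar Y}}{\bar Y}\Big)+\zeta^2\Big(\frac{A'\Phi-\bar Ye^vB'\Phi}{B}-\frac{\dot A}{2A}\Big).
$$

Evaluating the coefficients of $Q$ at $\bar U$ changes $H_\theta$ by only $O(\mu^2)$.

**Step 5: averaging.** On a Toda orbit the time derivatives of $\zeta$, $\zeta^3$ and $\zeta e^v$ have zero mean, and $\oint\zeta\,dv=S$. Thus

$$
\langle e^v-1\rangle=0,\qquad \langle(e^v-1)e^v\rangle=\langle\zeta^2e^v\rangle=\langle\zeta^2\rangle=S/\mathcal T .
$$

Consequently,

$$
\langle Q\rangle=-\frac S{\mathcal T}\Big(D+\frac{\dot A}{2A}\Big).
$$

The equation $dh/dT=\langle Q\rangle$ integrates to (4).

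To bound the error, let $\omega$ be the phase along the Toda orbit, with period 1. The pair $(H,\omega)$ gives smooth coordinates for $H\in J$, and

$$
\omega_\theta=\sqrt A/\mathcal T(H)+O(\mu+\varrho).
$$

The function $\tilde Q=\int_0^\omega(Q-\langle Q\rangle)\,d\omega$ is periodic and bounded. The quantity $H-\mu\tilde Q\,\mathcal T/\sqrt A$ has $\theta$-derivative $\mu\langle Q\rangle+O(\varrho)$. Since $\int\varrho\,d\theta=O(\mu)$, Gronwall's inequality yields

$$
H=h(T)+O(\mu),\qquad \omega=\frac1\mu\int_0^T\frac{\sqrt A}{\mathcal T(h)}\,dT'+O(1).\tag{10}
$$

For small $\mu$, all three conditions imposed at the start now hold with a strict margin. The estimates therefore extend to $T_1$.

**Step 6: counting.** For $t\ge2\sigma^{-1}\ln(1/\mu)$ we have $\varrho\le2\mu^2$. This gives statement 1, and $\ln(N/\bar N)=v+O(\mu)$.

The exact identities

$$
N_t=\int(n-1)|\psi|^2,\qquad \int(n-1)|f|^2=G\int|f|^2
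$$

give $N_t/N=G+O(\mu^2)$. Therefore

$$
\partial_\theta\ln(N/\bar N)=\sqrt A\,\zeta+O(\mu).
$$

A crossing $N=\bar N$ requires $v=O(\mu)$, and there $|\zeta|$ is bounded below because $H\in J$. Each passage through this window produces exactly one crossing, whose direction is the sign of $\zeta$. There is thus one burst per revolution. Statements 2 and 3 follow from (10) and the equation for $\omega_\theta$. ∎

### Proof of Theorem 2

Put $\xi=x/w$. The eigenvalue problem $\mathcal Lf=\Lambda f$ becomes

$$
-f''+(V_w+W)f=zf,\tag{11}
$$

where primes now denote derivatives in $\xi$, and

$$
V_w=w^2[V(w\xi)-V(0)],\qquad W=w^2\big[\alpha(n+p)+\tfrac i2n\big],\qquad \operatorname{Im}z=\tfrac12w^2(G+1).
$$

We write $z=k^2$ and use the norm $\|W\|_*=\sup e^{3|\xi|/2}|W(\xi)|$.

**Step 1: a solvable spot.** First omit $V_w$. We use standard facts obtained from the Volterra equations for the Jost solutions $f_\pm\sim e^{\pm ik\xi}$ (see, for example, [14]). For $\|W\|_*<\infty$, these solutions and their Wronskian $\mathcal J_0(k,W)$ are analytic in $(k,W)$ for $\operatorname{Im}k>-1/8$. Also, $\mathcal J_0/(2ik)\to1$ at large $k$ in the closed upper half-plane, uniformly for bounded $\|W\|_*$.

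For $W=-\nu(\nu+1)\operatorname{sech}^2\xi$, the hypergeometric solution [15] gives

$$
\mathcal J_0=-\frac{2\,\mathit\Gamma(1-ik)^2}{\mathit\Gamma(-\nu-ik)\,\mathit\Gamma(1+\nu-ik)},
$$

where $\mathit\Gamma(\cdot)$ is Euler's gamma function. The zero $k=i\nu$ has the solution $f=\operatorname{sech}^\nu\xi$.

The choice $\nu=-2i\alpha$ corresponds to

$$
W_*=4\alpha(\alpha+\tfrac i2)\operatorname{sech}^2\xi .
$$

Then $k=2\alpha$ is the only zero with $\operatorname{Im}k\ge0$, it is simple, and $|f|=1$. Hence, for $W$ in a small ball about $W_*$, there is an analytic simple zero $k[W]$ near $2\alpha$, and

$$
|\mathcal J_0(k,W)|\ge c\,|k-k[W]|\qquad(\operatorname{Im}k\ge0).\tag{12}
$$

Write $z_0[W]=k[W]^2$ and normalise $f(0)=1$. First-order perturbation theory gives

$$
\delta z_0=I^{-1}\int f^2\,\delta W.
$$

The factor $I\ne0$ is continuous in $W$ and equals $\int f^2$ when $\operatorname{Im}k>0$. At $W_*$ it is therefore the analytically continued beta integral

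$$
I_*=\int_0^1u^{\nu-1}(1-u)^{-1/2}\,du .
$$

Along the family $W=\beta(\alpha+\frac i2)\operatorname{sech}^2\xi$ we have $z_0=-\nu^2$ and $\nu(\nu+1)=-\beta(\alpha+\frac i2)$. Differentiation at $\beta=4\alpha$ gives

$$
\operatorname{Im}\partial_\beta z_0=\frac{4\alpha^2}{1+16\alpha^2}>0.\tag{13}
$$

**Step 2: the pulse.** Set $T=w^2\tau$ and $E=\beta\operatorname{sech}^2\xi$. For $a=b=0$ the unseeded reservoir is

$$
w^2p=P=\frac{E}{1+\tau E},\qquad w^2n=E-P .
$$

Thus $W=(\alpha+\frac i2)E-\frac i2P$ and $\partial_\tau W=\frac i2P^2$.

Since $\|P\|_*=O(\tau^{-1/4})$, equation (13) provides a continuous function $\beta(\tau)=4\alpha+O(\tau^{-1/4})$ for which $z_0$ is real. At real $k$, the function $e^{-ik\xi}f_+$ is Lipschitz in $(k,W)$, uniformly for $\xi\ge0$. The same holds on the left. Therefore

$$
|f-\operatorname{sech}^\nu\xi|\le C\tau^{-1/4}(1+|\xi|),\qquad \nu=-2i\alpha.\tag{14}
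$$

*Hole burning.* By (14), the direction $\delta W=(\alpha+\frac i2)(E-P)|f|^2$ tends to $W_*$ in norm as $\tau\to\infty$. By (13), it has $\operatorname{Im}\delta z_0>0$ for large $\tau$.

*Feeding.* We have $2\operatorname{Im}\partial_\tau z_0=\operatorname{Re}\big(I^{-1}\int P^2f^2\big)$. Since $\int(\tau P)^2(1+|\xi|)\,d\xi=O(\ln^2\tau)$, estimate (14) allows us to replace $f$ by $\operatorname{sech}^\nu\xi$. With $u=\operatorname{sech}^2\xi$ and $\lambda=\beta\tau$,

$$
\tau^2\!\int P^2f^2=\int_0^1\frac{u^{\nu-1}}{\sqrt{1-u}}\Big(\frac{\lambda u}{1+\lambda u}\Big)^2du+o(1)=I_*+C_\nu\lambda^{-\nu}+o(1),
$$

where $C_\nu$ is a constant.

To obtain the last equality, split $(1-u)^{-1/2}$ into 1 and the remainder. The remainder contributes $I_*-1/\nu+o(1)$ by dominated convergence. In the other part, substitute $x=\lambda u$ and use $x^2/(1+x)^2=1+O(1/x)$. It contributes $1/\nu+C_\nu\lambda^{-\nu}+o(1)$.

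The factor $\lambda^{-\nu}=\lambda^{2i\alpha}$ rotates around the unit circle. There are therefore arbitrarily large $\tau$ with $\operatorname{Re}(C_\nu\lambda^{-\nu}/I_*)\ge0$, and for these $\operatorname{Im}\partial_\tau z_0>0$.

Fix such a large $\tau_*$ and set $\beta=\beta(\tau_*)$. Both depend only on $\alpha$. In the time $\tau$, the decay rates are $aw^2$ and $bw^2$. Restoring them changes $W$ and $\partial_\tau W$ by $O(w^2)$ in norm near $\tau_*$.

**Step 3: excluding other modes.** We now restore $V_w$ and find all eigenvalues of (11) with $\operatorname{Im}z\ge w^2/4$, that is, with $G\ge-1/2$. Take $k$ in the first quadrant. In this region $\|V_w\|_\infty\le C\operatorname{Im}z$.

On $\operatorname{Im}k\ge1/8$, the operator $-\partial^2+W_*$ has a bounded resolvent. If the ball in Step 1 and $w$ are small, the perturbation $V_w+W-W_*$ creates no eigenvalue there.

For large $|k|$, put $j=e^{-3|\xi|/4}$, $K_0=(-\partial^2-z)^{-1}$ and $K_V=(-\partial^2+V_w-z)^{-1}$. The explicit free kernel gives

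$$
\|jK_0j\|\le\frac C{|k|},\qquad \|jK_0\|^2+\|K_0j\|^2\le\frac C{|k|\operatorname{Im}z}.
$$

The identity $K_V=K_0-K_0(V_w-V_wK_VV_w)K_0$ then gives $\|jK_Vj\|\le C/|k|$. As $W/j^2$ is bounded, there is no eigenvalue beyond some fixed $|k|=k_1$.

It remains to treat $|k|\le k_1$ with $\operatorname{Im}k\le1/8$. Let $u_+$ be the square-integrable solution of $-u''+V_wu=zu$ on $\xi>0$, with $u_+(0)=1$. Write $m_+=u_+'(0)$. The left half-line is treated by reflection and gives $m_-$.

Suppose $\tilde u\in H^2(0,\infty)$, with $\tilde u(0)=1$, solves the same equation with $V_w+\rho$ in place of $V_w$. Green's identity gives $m_+-\tilde u'(0)=\int\rho u_+\tilde u$. The Dirichlet resolvent has norm at most $1/\operatorname{Im}z$, so

$$
|m_+-\tilde u'(0)|\le\|\rho\|_\infty\Big(1+\frac{\|\rho\|_\infty}{\operatorname{Im}z}\Big)\|\tilde u\|_2^2.\tag{15}
$$

Take $\tilde u=e^{ik\xi}$, for which $\rho=-V_w$ and $\|\tilde u\|_2^2=\operatorname{Re}k/\operatorname{Im}z$. This gives $m_+-ik=O(|k|)$.

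For $|k|$ above any fixed $\delta>0$, use instead the WKB function $\tilde u=\exp\int_0^\xi(q_0+q_1+q_2)$, where

$$
q_0=i\sqrt{z-V_w},\qquad q_1=-\frac{q_0'}{2q_0},\qquad q_2=-\frac{q_1'+q_1^2}{2q_0}.
$$

The $l$-th derivative of $V_w$ is $O(w^{2+l})$ for $l\le3$. Hence $q_1=O(w^3)$, $q_2=O(w^4)$ and

$$
\rho=q_2'+2q_1q_2+q_2^2=O(w^5).
$$

Moreover $\operatorname{Re}q_0\le-cw^2$, so $\|\tilde u\|_2^2=O(w^{-2})$. Since $V_w(0)=0$, equation (15) yields $m_+-ik=O(w^3)$.

Now include $W$. Let $K(\xi,\xi')$ solve $-u''+V_wu=zu$ in $\xi$, with value 0 and slope 1 at $\xi'$. Gronwall's inequality gives $|K|\le Ce^{|\xi-\xi'|/4}$, and the same bound for $\partial_\xi K$. The decaying solution of (11) on the right satisfies

$$
f_+(\xi)=u_+(\xi)-\int_\xi^\infty K(\xi,\xi')W(\xi')f_+(\xi')\,d\xi' .
$$

Its Volterra series converges with the weight $e^{-\xi/4}$, and the integral term decays exponentially.

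Because $|V_w|\le Cw^3|\xi|$, Duhamel's formula gives

$$
|u_+-e^{ik\xi}|\le C(|m_+-ik|+w^3)e^{\xi/4}.
$$

It also shows that $K$ differs from the free kernel by $O(w^3(1+\xi')e^{(\xi'-\xi)/4})$ for $\xi'\ge\xi\ge0$. Corresponding bounds hold for the derivatives. The Wronskian $\mathcal J_w$ of the two decaying solutions therefore obeys

$$
|\mathcal J_w-\mathcal J_0|\le C\big(|m_+-ik|+|m_--ik|+w^3\big).\tag{16}
$$

Its zeros are the eigenvalues of (11), counted with algebraic multiplicity.

For $|k|\le\delta$, the right side of (16) is $O(\delta+w^3)$. By (12), there is no zero there if $\delta$ and $w$ are small. For $\delta\le|k|\le k_1$, the right side is $O(w^3)$, so every zero lies within $O(w^3)$ of $z_0[W]$.

**Step 4: the threshold mode.** Suppose that $|\operatorname{Im}z_0[W]-w^2/2|\le w^2/16$. Apply Rouché's theorem on the disc of radius $w^2/8$ about $z_0[W]$. Together with Step 3, it shows that (11) has exactly one eigenvalue with $\operatorname{Im}z\ge w^2/4$. This eigenvalue is simple, analytic in $W$, and satisfies

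$$
z_w[W]=z_0[W]+O(w^3).
$$

By Step 2, $\operatorname{Im}z_0$ crosses zero with positive slope near $\tau_*$. The intermediate value theorem gives a time $\tau_*+O(w^2)$ at which $\operatorname{Im}z_w=w^2/2$. The reservoir is then in a threshold state.

At this state, Cauchy's estimate on a ball of radius $cw^2$ shows that the derivatives of $z_w$ and $z_0$ with respect to $W$ differ by $O(w)$. The Volterra estimates also show that the eigenfunction, normalised by $f(0)=1$, converges to that of Step 2 with the weight $e^{-|\xi|/4}$. The feeding and hole-burning directions therefore converge in $\|\cdot\|_*$.

Finally, $A$ and $B$ are positive multiples of $\operatorname{Im}\delta z_w$ in those two directions. Both are positive for small $w$ by Step 2. ∎

### Proof of Theorem 3

Put $u=1-n$. After a maximum of $y$, $u$ is positive. Before another maximum can occur, $u$ must return to zero. Call such a completed interval $(t_0,t_1)$, which begins at a maximum, a *fall*. There are at least $M-1$ falls.

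On a fall, $0<u<1$, and (6) gives

$$
u_{tt}+(\varepsilon+y)u_t+nyu=-s_t .
$$

The solution is analytic, so $r=-u_t/u$ runs from $-\infty$ to $+\infty$ during a fall. It satisfies

$$
r_t=r^2-(\varepsilon+y)r+ny+\frac{s_t}u,\qquad (\varepsilon+y)n=s-ru,\tag{17}
$$

with $s_t<0$.

**Statement 1.** If $\varepsilon\ge1$, then at $r=1$ we have $r_t=1-\varepsilon-yu+s_t/u<0$. Thus $r$ cannot cross 1 upwards, and no fall can be completed.

Suppose instead that $\mu^2\ge1/2$. At the maximum of $u$ in a fall, $u_t=0$ gives $ny<s$. The inequality $u_{tt}\le0$ gives $nyu\ge-s_t\ge2\mu^2ps\ge ps$. Hence $u>p$ at that time. However,

$$
(u-p)_t=(\varepsilon+y)n+\mu^2bp>0,
$$

so $u>p>0$ ever after. This is a contradiction.

**Statement 2.** If $s\ge4$ and $r=2$, equation (17) gives $\varepsilon+y=(s-2u)/(1-u)\ge s$ and $ny<s$. Then $r_t<4-s\le0$. The first fall can therefore end only after $s$ has dropped below 4.

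At the end of any fall, $u_t\le0$ implies $s\ge\varepsilon+y>\varepsilon$. All falls after the first thus lie in the time interval on which $\varepsilon<s<4$.

On the final part of a fall, $r$ goes from 0 to $+\infty$ and stays non-negative. There (17) gives $ru\le s$ and $r_t\le r^2+s+s_t/u$. Consequently,

$$
\frac d{dt}\arctan\frac r{\sqrt s}=\frac{\sqrt s}{s+r^2}\Big(r_t-\frac{rs_t}{2s}\Big)\le\sqrt s ,
$$

because $s_t\big(1/u-r/(2s)\big)\le0$. Each fall therefore contributes at least $\pi/2$ to $\int\sqrt s\,dt$.

On the other hand, $\sqrt s=\mu p\le-p_t/(\mu p)$, so

$$
\int_{\varepsilon<s<4}\sqrt s\,dt\le\frac1{2\mu}\ln\frac4\varepsilon .
$$

Dividing by $\pi/2$ bounds the number of falls after the first and proves (8).

**Statement 3.** Fix $\varepsilon<1$ and first hold $s=2$ constant. The function $n-\ln n+y-(2-\varepsilon)\ln y$ has time derivative $-2(n-1)^2/n$. By LaSalle's principle, every positive solution converges to $(n,y)=(1,2-\varepsilon)$.

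The eigenvalues at this point are $-1\pm i\sqrt{1-\varepsilon}$. A non-constant solution thus crosses $n=1$ transversally infinitely often.

In (6), take $b=0$, $p(0)=\sqrt2/\mu$ and $\mu\to0$, with $\varepsilon$ fixed. Then $s\to2$ uniformly on bounded time intervals. Any prescribed finite number of these crossings persists for small $\mu$. ∎
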